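\documentclass{article}
\usepackage{amsmath}

\title{Exact cancellation of the pion PDFs in weighted pion--nucleus Drell--Yan ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pion parton distribution functions (PDFs) are known to cancel in nuclear Drell--Yan ratios at leading order, and approximately beyond it. We show that even the pion charge-difference ratio depends on them at next-to-leading order (NLO), and we bound this dependence. We then construct event weights, for a single beam energy, which remove it. At leading twist the cancellation holds to all orders in $\alpha_s$ for isoscalar targets and for any nucleus of prescribed valence flavour composition. For an arbitrary nucleus the remainder starts at $\alpha_s^2$ and is given exactly by weighted deuteron data, so no pion PDF is needed at any order. We give the NLO weight explicitly and show that, for isoscalar targets, the construction yields all weights with this property. Finally, adding the antiproton--proton difference gives an observable in which the isoscalar nuclear modification cancels to all orders and only the valence flavour asymmetry remains.
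\end{abstract}

\section{Introduction}

Whether up and down valence quarks are modified differently in a nucleus is still unsettled in the study of nuclear parton distribution functions (nPDFs)~\cite{EPPS21,nCTEQ26,JAM}. The pion-induced Drell--Yan (DY) process can address this question, since the valence antiquark of the pion selects the flavour of the target quark~\cite{Dutta}. Its use rests on the cancellation of the poorly known pion PDFs in ratios of cross-sections.

Paakkinen, Eskola and Paukkunen~\cite{PEP1,PEP2} tested this cancellation at next-to-leading order (NLO) by comparing two sets of pion PDFs. They also proposed the charge-difference ratio~\cite{PEP2}
\begin{equation}
R^\Delta_{A/\mathrm D}
=\frac{\frac1A(\mathrm d\sigma^{\pi^-+A}-\mathrm d\sigma^{\pi^++A})}
{\frac12(\mathrm d\sigma^{\pi^-+\mathrm D}-\mathrm d\sigma^{\pi^++\mathrm D})}
\approx\frac{V_0^A+\frac53V_1^A}{V_0^{\mathrm D}},
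\qquad
V^A_{0,1}\equiv\frac{u^A_{\mathrm V}\pm d^A_{\mathrm V}}{2},
\label{eq:old}
\end{equation}
where $q^A_{\mathrm V}=q^A-\bar q^A$ are distributions per nucleon and the approximation is that of leading order (LO). To our knowledge this is where the matter stands (see the recent review~\cite{review}), and it leaves two limitations. The cancellation of the pion PDFs is only approximate. Moreover, the flavour-sensitive term $V_1^A$ must be separated from the much larger isoscalar term $V_0^A$ by other means.

Here we remove both limitations. We first calculate the pion dependence which survives in $R^\Delta$ at NLO. We then construct weighted ratios that need no pion PDF at any order, and show that the construction is exhaustive. Lastly, we propose an observable which is proportional to $V_1^A$ to all orders.

We build on three earlier ideas. Beam--antibeam differences were used to isolate valence quarks at LO by Sarma~\cite{Sarma} and by Bhalerao and Londergan~\cite{BL}. Christova and Leader~\cite{CL} used the fact that charge differences in hadron production are non-singlet at every order. Lappi et al.~\cite{Lappi} inverted the coefficient functions of deep inelastic scattering order by order to eliminate PDFs from the evolution of structure functions.

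\section{Charge differences beyond leading order}

Let $x_{1,2}=M\mathrm e^{\pm y}/\sqrt s$, where $M$ and $y$ are the mass and rapidity of the lepton pair. For a beam $B$ we define
\begin{equation}
W^B_A(x_1,x_2)\equiv\frac{81M^2}{4\pi\alpha^2}\,\frac1A\,
\frac{\mathrm d\sigma^{B+A}}{\mathrm dx_1\mathrm dx_2},
\end{equation}
integrated over the transverse momentum of the pair and the lepton angles. We assume leading-twist collinear factorization~\cite{fact}, one-photon exchange, massless quarks and isospin symmetry. All PDFs are $\overline{\mathrm{MS}}$ distributions at one fixed scale $\mu$, and $a\equiv\alpha_s(\mu)/2\pi$. By ``to all orders'' we mean an identity between power series in $a$.

A \emph{weight} $w(x_1,x_2)$ is a smooth function which vanishes when $x_1$ or $x_2$ is below some positive value, or a power series in $a$ of such functions. Factorization states that
\begin{align}
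\int\mathrm dx_1\mathrm dx_2\,w\,W^B_A
&=\sum_{j,k}\int\mathrm d\xi_1\mathrm d\xi_2\,
f^B_j(\xi_1)f^A_k(\xi_2)\,(\mathcal S_{jk}w)(\xi_1,\xi_2),\\
(\mathcal S_{jk}w)(\xi_1,\xi_2)
&=\int_0^1\mathrm dz_1\mathrm dz_2\,C_{jk}(z_1,z_2;L)\,w(z_1\xi_1,z_2\xi_2),
\end{align}
with $L=\ln(\xi_1\xi_2s/\mu^2)$. At each order the coefficient function $C_{jk}$ is a distribution in $z_1,z_2$ and a polynomial in $L$. Since $z_{1,2}\le1$, the operator $\mathcal S_{jk}$ maps a weight to a weight with the same lower limits. At LO, $\mathcal S_{\bar qq}=\mathcal S_{q\bar q}=9e_q^2$ and all other operators vanish.

Consider now the difference $\Delta W_A=W^B_A-W^{\bar B}_A$. The two beams have the same gluon distribution. For a quark flavour $i$, their antiquark distributions differ by $b_i\equiv f^B_{\bar\imath}-f^B_i$ and their quark distributions by $-b_i$. Charge conjugation gives $\mathcal S_{jk}=\mathcal S_{\bar\jmath\bar k}$. Hence $\mathcal S_{\bar\imath k}-\mathcal S_{ik}$ vanishes when $k$ is a gluon and changes sign under $k=q\to\bar q$. To all orders, therefore,
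\begin{equation}
\int w\,\Delta W_A=\sum_{i,q}\int\mathrm d\xi_1\mathrm d\xi_2\,
b_i(\xi_1)\,q^A_{\mathrm V}(\xi_2)\,\mathcal D_{iq}w,
\qquad
\mathcal D_{iq}\equiv\mathcal S_{\bar\imath q}-\mathcal S_{iq}.
\label{eq:general}
\end{equation}
For $B=\pi^-$, isospin and charge conjugation give $b_u=-b_d\equiv v$ and $b_i=0$ otherwise. Only one pion distribution is then left:
\begin{equation}
\int w\,\Delta W_A=\sum_q\int\mathrm d\xi_1\mathrm d\xi_2\,
v(\xi_1)\,q^A_{\mathrm V}(\xi_2)\,\mathcal K_qw,
\qquad
\mathcal K_q\equiv\mathcal D_{uq}-\mathcal D_{dq}.
\label{eq:pion}
\end{equation}

Through NLO, only the annihilation of a quark with its own antiquark contributes to $\mathcal D_{iq}$. The classification of the $\alpha_s^2$ diagrams in Ref.~\cite{HNM} gives
\begin{equation}
\mathcal D_{iq}=9\delta_{iq}\big(e_q^2\,\mathcal K+a^2e^2_{\mathrm{tot}}\,\mathcal B\big)
+9a^2e_ie_q\,\mathcal E+O(a^3),
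\label{eq:D}
\end{equation}
where $e^2_{\mathrm{tot}}=\sum_fe_f^2$ and $\mathcal K$, $\mathcal B$, $\mathcal E$ are flavour independent. The operator $\mathcal B$ describes annihilation into a gluon, followed by photon emission from the produced quark pair. The operator $\mathcal E$ is the interference between photon emission from the two lines in quark--(anti)quark scattering. The squares of these two emission amplitudes cancel in $\mathcal D_{iq}$, and terms with a single photon on a closed quark loop vanish by Furry's theorem. It follows that, up to $O(a^3)$,
\begin{equation}
\begin{split}
\mathcal K_u&=4\mathcal K+a^2(9e^2_{\mathrm{tot}}\mathcal B+6\mathcal E),\\
\mathcal K_d&=-\mathcal K-a^2(9e^2_{\mathrm{tot}}\mathcal B+3\mathcal E),\\
\mathcal K_q&=9a^2e_q\mathcal E\qquad(q\ne u,d).
\end{split}
\label{eq:Kq}
\end{equation}
Through NLO the target thus enters only as
\begin{equation}
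F_A\equiv4u^A_{\mathrm V}-d^A_{\mathrm V}=3V_0^A+5V_1^A .
\end{equation}

We write $\mathcal K=1+aC_F\,\mathcal C+O(a^2)$. The known NLO coefficient function~\cite{ADMP,BNX} gives
\begin{equation}
\begin{split}
(\mathcal Cw)(\xi_1,\xi_2)={}&\Big(3L+\frac{2\pi^2}{3}-8\Big)\,w(\xi_1,\xi_2)\\
&+\int_0^1\!\mathrm dz\,\Big\{(1+z^2)\Big[\frac{L+2\ln(1-z)}{1-z}\Big]_++1-z\Big\}
\big\{w(z\xi_1,\xi_2)+w(\xi_1,z\xi_2)\big\}\\
&+\int_0^1\!\mathrm dz\,\mathrm d\lambda\,
\Big\{\frac{1+z^2}{1-z}\Big(\Big[\frac1\lambda\Big]_++\Big[\frac1{1-\lambda}\Big]_+\Big)-2(1-z)\Big\}\,
w(z_1\xi_1,z_2\xi_2),
\end{split}
\label{eq:C}
\end{equation}
where
\begin{equation}
z_1^2=z\,\frac{1-(1-z)\lambda}{1-(1-z)(1-\lambda)},\qquad z_1z_2=z .
\label{eq:map}
\end{equation}
This is Equations~(5) and~(6) of Ref.~\cite{BNX} with $M^2=z\xi_1\xi_2s$. The constant in the first line differs from theirs because we have taken the term $\ln z/(1-z)$ out of the plus prescription.

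\section{Pion dependence of the unweighted ratio}

We first show that the pion PDFs do not cancel in $R^\Delta$ at NLO. For $z_1,z_2<1$ only the last line of Equation~\eqref{eq:C} contributes. Inverting Equation~\eqref{eq:map} gives
\begin{equation}
\lambda=\frac{z_2(1-z_1^2)}{(1-z)(z_1+z_2)},\qquad
\mathrm dz\,\mathrm d\lambda=\frac{2z(1+z)}{(1-z)(z_1+z_2)^2}\,\mathrm dz_1\mathrm dz_2,
\end{equation}
and $1-\lambda$ follows by exchanging $z_1$ and $z_2$. In this region the kernel of $\mathcal C$ is therefore
\begin{equation}
\kappa(z_1,z_2)=\frac{2(1+z)(1+z^2)}{(1-z_1^2)(1-z_2^2)}-\frac{4z(1+z)}{(z_1+z_2)^2}.
\end{equation}
It satisfies
\begin{equation}
0<\kappa\le\frac{2}{(1-z_1)(1-z_2)} .
\label{eq:kappabound}
\end{equation}
The lower bound follows from $\lambda(1-\lambda)\le1/4$ in Equation~\eqref{eq:C}. The upper one follows from $(1+z_1)(1+z_2)\ge1+z+2\sqrt z\ge(1+z)(1+z^2)$.

At a fixed point $(x_1,x_2)$ we introduce the shape functions
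\begin{equation}
\phi(z)=\frac{v(x_1/z)}{z\,v(x_1)},\qquad
g_A(z)=\frac{F_A(x_2/z)}{z\,F_A(x_2)} .
\end{equation}
The $O(a)$ term of $\ln R^\Delta_{A/\mathrm D}$ is the NLO coefficient function integrated against $\phi(z_1)[g_A(z_2)-g_{\mathrm D}(z_2)]$. Now compare two pion distributions $v$ and $\tilde v$. Since $\phi-\tilde\phi$ and $g_A-g_{\mathrm D}$ both vanish at $z=1$, all terms supported at $z_1=1$ or $z_2=1$ drop out, and
\begin{equation}
\ln\frac{R^\Delta[v]}{R^\Delta[\tilde v]}
=aC_F\int_0^1\mathrm dz_1\mathrm dz_2\,\kappa\,
\big[\phi-\tilde\phi\big](z_1)\,\big[g_A-g_{\mathrm D}\big](z_2)+O(a^2).
\label{eq:residual}
\end{equation}
As $\kappa>0$, this does not vanish in general. If $F_A/F_{\mathrm D}$ falls above $x_2$, a softer pion distribution gives a strictly larger ratio.

The effect can be bounded for a whole class of pion PDFs at once. Put $\xi=x_1/z_1$ and $t=(1-\xi)/(1-x_1)$, and suppose that $\phi$ and $\tilde\phi$ both lie between $t^{\beta_2}$ and $t^{\beta_1}$, with $0\le\beta_1<\beta_2$. Using Equation~\eqref{eq:kappabound} and $|\mathrm dz_1|/(1-z_1)\le|\mathrm dt|/(1-t)$, we find that the $O(a)$ term of Equation~\eqref{eq:residual} is at most
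\begin{equation}
\frac{\alpha_sC_F}{\pi}\,\big[\psi(1+\beta_2)-\psi(1+\beta_1)\big]\,J,
\qquad
J\equiv\int_0^1\mathrm dz\,\frac{|g_A-g_{\mathrm D}|}{1-z},
\label{eq:bound}
\end{equation}
in absolute value, where $\psi$ is the digamma function.

As an illustration, take $x_2=0.3$, $g_{\mathrm D}=[(1-\xi_2)/(1-x_2)]^3$ and $|g_A/g_{\mathrm D}-1|\le0.4\,(\xi_2-x_2)$, where $\xi_2=x_2/z$. Then $J\le0.07$. With $\beta_1=1$, $\beta_2=2$ and $\alpha_s=0.2$, the bound is $0.3\%$. The effect is thus small, in line with what Refs.~\cite{PEP1,PEP2} found numerically for the measured ratios.

\section{Exact cancellation of the pion PDFs}

\subsection{Weighted ratio}

The pion dependence in Equation~\eqref{eq:residual} arises because a single gluon carries momentum away from both incoming partons. Since the charge difference contains only one pion distribution, this coupling can be undone by weighting the events.

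We choose two smooth bin functions $h_1(x_1)$ and $h_2(x_2)$, vanishing at small arguments, and write $\langle f\rangle_i\equiv\int\mathrm d\xi\,h_if$. We also choose a trial flavour composition of the target, that is, smooth functions $\rho_q(\xi_2)$ with $4\rho_u-\rho_d=1$. The true distributions can always be written as
\begin{equation}
q^A_{\mathrm V}=\rho_qF_A+\eta_q,\qquad 4\eta_u-\eta_d=0 .
\label{eq:split}
\end{equation}
By Equation~\eqref{eq:Kq}, the operator
\begin{equation}
\mathcal K_\rho\equiv\sum_q\rho_q(\xi_2)\,\mathcal K_q
=1+\sum_{m\ge1}a^m\mathcal K_\rho^{(m)}
\end{equation}
starts with the identity, and $\mathcal K_\rho^{(1)}=C_F\mathcal C$ for every $\rho$. The equation $\mathcal K_\rho w=h_1h_2$ therefore has exactly one solution $w=\sum_na^nw_n$, given by
\begin{equation}
w_0=h_1h_2,\qquad w_n=-\sum_{m=1}^n\mathcal K_\rho^{(m)}w_{n-m}.
\end{equation}
Each $w_n$ is a weight with the same lower limits as $h_1h_2$. At NLO,
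\begin{equation}
w=h_1h_2-\frac{\alpha_sC_F}{2\pi}\,\mathcal C(h_1h_2),
\label{eq:wNLO}
\end{equation}
with $\mathcal C$ from Equation~\eqref{eq:C}. This weight contains no PDFs and is the same for all targets. The next term requires the known NNLO rapidity distribution~\cite{ADMP}.

The measured quantity is $N_A[h_1]\equiv\int w\,\Delta W_A$. It is obtained by counting each acceptance-corrected event with the factor $M^2w$, with opposite signs for the two beam charges. Inserting Equation~\eqref{eq:split} into Equation~\eqref{eq:pion} gives, to all orders,
\begin{equation}
N_A[h_1]=\langle v\rangle_1\langle F_A\rangle_2+\int\mathrm d\xi_1\,v\,r_A,
\qquad
r_A(\xi_1)\equiv\sum_q\int\mathrm d\xi_2\,\eta_q\,\mathcal K_qw .
\label{eq:N}
\end{equation}
The remainder $r_A$ is linear in $\eta$. It is of order $a^2$, because by Equation~\eqref{eq:Kq} the lower orders contain only $4\eta_u-\eta_d=0$.

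For the reference target we use its own flavour composition, so that $r_{\mathrm D}=0$. For a deuteron with no strange or heavier valence distributions, this means $\rho_u=\rho_d=1/3$. We then obtain our main result,
\begin{equation}
\widehat R_{A/\mathrm D}\equiv\frac{N_A[h_1]}{N_{\mathrm D}[h_1]}
=\frac{\langle4u^A_{\mathrm V}-d^A_{\mathrm V}\rangle_2}
{\langle4u^{\mathrm D}_{\mathrm V}-d^{\mathrm D}_{\mathrm V}\rangle_2},
\label{eq:main}
\end{equation}
which holds \emph{through NLO for every nucleus, and to all orders whenever $\eta=0$}. No gluon, sea-quark or pion distribution appears. The bins may have any width, since the scale dependence across them is absorbed in $w$.

The case $\eta=0$ covers all isoscalar nuclei without strange or heavier valence distributions. It also covers any nucleus whose valence modifications are flavour independent at the scale $\mu$, with arbitrary $x$ dependence, if $\rho$ is taken from $Z$ free protons and $A-Z$ free neutrons. With this choice, the remainder is suppressed both by $\alpha_s^2$ and by the flavour dependence being searched for.

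Even when $\eta\ne0$, no pion PDF is needed. The function $r_A$ is smooth and vanishes at small $\xi_1$, so it can itself be used as a bin function. Equation~\eqref{eq:N} for the deuteron then gives $N_{\mathrm D}[r_A]=\langle F_{\mathrm D}\rangle_2\int\mathrm d\xi_1\,v\,r_A$. Hence, \emph{for every nucleus and to all orders},
\begin{equation}
\widehat R_{A/\mathrm D}
=\frac{1}{\langle F_{\mathrm D}\rangle_2}
\left(\langle F_A\rangle_2+\frac{N_{\mathrm D}[r_A]}{N_{\mathrm D}[h_1]}\right).
\label{eq:allorders}
\end{equation}
This is a linear constraint on the nuclear valence distributions. Its coefficients depend only on perturbative kernels, deuteron PDFs and measured deuteron yields.

\subsection{Uniqueness of the weights}

There are no other solutions. Take any two weights $w^\pm$, not both zero, and let
\begin{equation}
N(f,A)=\int\big(w^-W_A^{\pi^-}+w^+W_A^{\pi^+}\big),
\end{equation}
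where $f$ denotes the set of pion PDFs. Suppose that $N(f,A)/N(f,A')$ is independent of $f$ for all isoscalar targets $A$, $A'$ without strange or heavier valence distributions. We show that $w^+=-w^-$ and $\mathcal K_\rho w^-=h_1h_2$ in the physical region, where $\rho_u=\rho_d=1/3$ and $h_{1,2}$ may be power series in $a$.

The assumption means that
\begin{equation}
N(f,A)\,N(\tilde f,A')-N(f,A')\,N(\tilde f,A)=0 .
\label{eq:minor}
\end{equation}
The left-hand side is a polynomial in the PDFs. If it vanishes for all small variations of a physical set, it vanishes for arbitrary functions. The sum rules are no obstacle, since they can be restored at small $x$, where the weights vanish.

Assume that $w^++w^-=a^n\omega+O(a^{n+1})$ with $\omega\not\equiv0$, and pick functions $\varphi_1$, $\varphi_2$ such that $m=\int\omega\,\varphi_1\varphi_2\ne0$. Let $f$ be a pure light sea, $u=\bar u=d=\bar d=\varphi_1$, and $\tilde f$ a pure strange sea, $s=\bar s=\varphi_1$. Define $A$ and $A'$ in the same way with $\varphi_2$. These distributions are the same in $\pi^+$ and $\pi^-$, so only $w^++w^-$ contributes. The LO operators give $N(f,A)=10\,m\,a^n$ and $N(\tilde f,A')=2\,m\,a^n$ up to higher orders, while the two mixed terms are $O(a^{n+1})$. The left-hand side of Equation~\eqref{eq:minor} then starts with $20\,m^2a^{2n}\ne0$, a contradiction. Thus $w^+=-w^-$.

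Equation~\eqref{eq:pion} now gives $N=\int v\,F_A\,\Phi$ with $\Phi=\mathcal K_\rho w^-$, and Equation~\eqref{eq:minor} becomes
\begin{equation}
\Phi(\xi_1,\xi_2)\,\Phi(\xi_1',\xi_2')=\Phi(\xi_1,\xi_2')\,\Phi(\xi_1',\xi_2).
\end{equation}
We fix $(\xi_1',\xi_2')$ at a point where the lowest non-zero coefficient of $\Phi$ does not vanish, and divide by $\Phi(\xi_1',\xi_2')$. This expresses $\Phi$ as a product $h_1(\xi_1)h_2(\xi_2)$, as claimed.

\section{New observable}

The uniqueness result shows that the factor $5/3$ in Equation~\eqref{eq:old} cannot be improved within this class of ratios. Every one that is free of the pion PDFs measures $V_0^A+\frac53V_1^A$ through NLO. The isoscalar term can, however, be removed with a second pair of beams. We use antiprotons and protons, which accompany the pions in secondary hadron beams. In this section we neglect strange and heavier valence distributions in the targets at the scale $\mu$.

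For the pions we take the weight $w$ with $\rho_u=\rho_d=1/3$ for all targets. For $B=\bar p$, Equation~\eqref{eq:general} holds with $b_i$ equal to the proton valence distributions. We put $G=4b_u+b_d$ and define the weight $w^p$ by
\begin{equation}
\sum_i\frac{b_i(\xi_1)}{G(\xi_1)}\,(\mathcal D_{iu}+\mathcal D_{id})\,w^p=h_1h_2 .
\end{equation}
By Equation~\eqref{eq:D}, the operator on the left is $\mathcal K+O(a^2)$. The weight $w^p$ therefore exists to all orders and is given by Equation~\eqref{eq:wNLO} at NLO. The flavour ratios $b_i/G$ of the free proton enter it only from order $a^2$.

Substituting $u^A_{\mathrm V}=V_0^A+V_1^A$ and $d^A_{\mathrm V}=V_0^A-V_1^A$ into Equation~\eqref{eq:general}, we find that the weighted ratios for both pairs of beams have the exact form
\begin{equation}
\widehat R^{\,\pi,p}_{A/\mathrm D}
=\frac{\langle V_0^A\rangle_2+\int\mathrm d\xi_2\,k^{\pi,p}\,V_1^A}{\langle V_0^{\mathrm D}\rangle_2},
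\label{eq:both}
\end{equation}
with the target-independent functions
\begin{align}
k^\pi(\xi_2)&=\frac{1}{3\langle v\rangle_1}\int\mathrm d\xi_1\,v\,(\mathcal K_u-\mathcal K_d)\,w
=\frac53\,h_2+O(a^2),\\
k^p(\xi_2)&=\frac{1}{\langle G\rangle_1}\sum_i\int\mathrm d\xi_1\,b_i\,(\mathcal D_{iu}-\mathcal D_{id})\,w^p
=\gamma\,h_2+O(a^2).
\end{align}
Here $\gamma=\langle4b_u-b_d\rangle_1/\langle4b_u+b_d\rangle_1$, which is smaller than one for $h_1\ge0$. The $O(a^2)$ term of $k^\pi$ is the average of $a^2(6e^2_{\mathrm{tot}}\mathcal B+\frac43\mathcal E)(h_1h_2)$ over $v$, normalized by $\langle v\rangle_1$. Like $r_A$, it can be obtained from deuteron yields.

The isoscalar term in Equation~\eqref{eq:both} is identical for the two pairs of beams. Taking the difference and normalizing to a hydrogen target $\mathrm H$, we obtain \emph{to all orders}
\begin{equation}
I_A\equiv
\frac{\widehat R^{\,\pi}_{A/\mathrm D}-\widehat R^{\,p}_{A/\mathrm D}}
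{\widehat R^{\,\pi}_{\mathrm H/\mathrm D}-\widehat R^{\,p}_{\mathrm H/\mathrm D}}
=\frac{\int\mathrm d\xi_2\,k\,(u^A_{\mathrm V}-d^A_{\mathrm V})}
{\int\mathrm d\xi_2\,k\,(u^p_{\mathrm V}-d^p_{\mathrm V})},
\qquad k\equiv k^\pi-k^p .
\label{eq:IA}
\end{equation}
The isoscalar modification of the nucleus has cancelled, and so have the nuclear effects of the isoscalar reference target. Through NLO, $k=(\frac53-\gamma)h_2$ with $\frac53-\gamma>\frac23$. The beam PDFs then cancel as well, and in terms of the bound-proton distributions
\begin{equation}
I_A=\Big(\frac{2Z}{A}-1\Big)\,
\frac{\langle u^{p/A}_{\mathrm V}-d^{p/A}_{\mathrm V}\rangle_2}
{\langle u^p_{\mathrm V}-d^p_{\mathrm V}\rangle_2}+O(\alpha_s^2).
\end{equation}

To see the sizes involved, consider tungsten, for which $2Z/A-1\approx-0.2$. Take $(u^p_{\mathrm V}-d^p_{\mathrm V})/(u^p_{\mathrm V}+d^p_{\mathrm V})=0.4$ at $x_2$ and $b_d/b_u=0.3$ at $x_1$. In Equation~\eqref{eq:old} the isovector term is then about $13\%$ of the isoscalar one, so a $1\%$ error in the latter mimics an $8\%$ isovector modification. In Equation~\eqref{eq:IA} this source of error is absent. The price is a smaller signal, $\widehat R^{\,\pi}-\widehat R^{\,p}\approx-0.06$, and the need for antiproton data.

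Power corrections, such as initial-state energy loss~\cite{Arleo}, lie outside our derivation, but the results give two tests for them. The ratio in Equation~\eqref{eq:main} must not change when $h_1$ is moved in $x_1$. Also, $\widehat R^{\,\pi}-\widehat R^{\,p}$ must vanish for a heavy isoscalar nucleus such as $^{40}$Ca. Through NLO, neither test needs any PDF input.

\section{Summary}

We have extended the LO cancellation of the pion PDFs in the charge-difference ratio to all orders of perturbation theory. The unweighted ratio retains a small pion dependence at NLO, given by Equation~\eqref{eq:residual} and bounded by Equation~\eqref{eq:bound}. The weighted ratio of Equation~\eqref{eq:main} is free of it, and Equation~\eqref{eq:allorders} constrains the valence distributions of any nucleus without a pion PDF at any order. For isoscalar targets, our weights are the only ones which achieve this cancellation. Together with the antiproton--proton difference, they give the observable $I_A$, which contains only the flavour asymmetry of the nuclear valence quarks.

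These are leading-twist results. The weights have a tail of order $\alpha_s$ towards larger $x_1$ and $x_2$, so the continuum cross-section must be measured there too, although no data below the chosen bin are needed. The statistical precision attainable in a specific experiment remains to be evaluated.

\begin{thebibliography}{99}

\bibitem{EPPS21} K.~J.~Eskola, P.~Paakkinen, H.~Paukkunen and C.~A.~Salgado, Eur.\ Phys.\ J.\ C 82 (2022) 413, arXiv:2112.12462.

\bibitem{nCTEQ26} K.~Greve et al.\ (nCTEQ Collaboration), arXiv:2610.13633.

\bibitem{JAM} C.~Cocuzza, T.~J.~Hague, W.~Melnitchouk, N.~Sato and A.~W.~Thomas, arXiv:2602.16589.

\bibitem{Dutta} D.~Dutta, J.~C.~Peng, I.~C.~Clo\"et and D.~Gaskell, Phys.\ Rev.\ C 83 (2011) 042201, arXiv:1007.3916.

\bibitem{PEP1} P.~Paakkinen, K.~J.~Eskola and H.~Paukkunen, Phys.\ Lett.\ B 768 (2017) 7, arXiv:1609.07262.

\bibitem{PEP2} P.~Paakkinen, K.~J.~Eskola and H.~Paukkunen, arXiv:1710.05736.

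\bibitem{review} P.~Paakkinen and V.~Guzey, arXiv:2606.08830.

\bibitem{Sarma} K.~V.~L.~Sarma, Phys.\ Rev.\ D 22 (1980) 216.

\bibitem{BL} R.~S.~Bhalerao and J.~T.~Londergan, arXiv:hep-ph/9712348.

\bibitem{CL} E.~Christova and E.~Leader, arXiv:0809.0191.

\bibitem{Lappi} T.~Lappi, H.~M\"antysaari, H.~Paukkunen and M.~Tevio, arXiv:2304.06998 and arXiv:2412.09589.

\bibitem{fact} G.~T.~Bodwin, Phys.\ Rev.\ D 31 (1985) 2616; J.~C.~Collins, D.~E.~Soper and G.~Sterman, Nucl.\ Phys.\ B 261 (1985) 104 and B 308 (1988) 833.

\bibitem{HNM} R.~Hamberg, W.~L.~van Neerven and T.~Matsuura, Nucl.\ Phys.\ B 359 (1991) 343; Erratum, B 644 (2002) 403.

\bibitem{ADMP} C.~Anastasiou, L.~Dixon, K.~Melnikov and F.~Petriello, Phys.\ Rev.\ Lett.\ 91 (2003) 182002, arXiv:hep-ph/0306192.

\bibitem{BNX} T.~Becher, M.~Neubert and G.~Xu, JHEP 07 (2008) 030, arXiv:0710.0680.

\bibitem{Arleo} F.~Arleo, C.-J.~Na\"im and S.~Platchkov, arXiv:1810.05120.

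\end{thebibliography}

\end{document}
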